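\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}

\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\qed}{\hfill\rule{4pt}{7pt}}
\newcommand{\Des}{\mathrm{Des}}
\newcommand{\Peak}{\mathrm{Peak}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ST}{\mathcal{ST}}
\newcommand{\AI}{\mathcal{AI}}
\newcommand{\RAI}{\mathcal{RAI}}
\newcommand{\DA}{\mathcal{DA}}
\newcommand{\DRA}{\mathcal{DRA}}

\begin{document}
\parskip 6pt

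\begin{center}
{\Large\bf Refinements of Wilf-Equivalence beyond the Peak Set}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.}
Let $F_{a,k}=a\cdots21\,(a+1)\cdots k$, and let $\tau$ be any pattern. The patterns $F_{a,k}\oplus\tau$, $1\le a\le k$, are Wilf-equivalent both for permutations and for involutions. Yan, Wang and Zhou showed for $k=3$, and Zhou and Yan for all $k$, that these equivalences respect the peak set. We prove that they respect a finer statistic, which grows with $a$. There is a bijection between involutions avoiding $F_{a,k}\oplus\tau$ and involutions avoiding $k\cdots21\oplus\tau$ that preserves the peak set, the descents among the last $|\tau|+1$ entries, and the recording tableau of the longest prefix with no decreasing subsequence of length $a$. In particular it preserves the first $a-1$ descents. For permutations, these data can be preserved for $\pi$ and $\pi^{-1}$ simultaneously. As applications, we obtain prefix exchanges of every length for reverse alternating involutions and for doubly alternating permutations, and we prove the equalities for doubly alternating permutations avoiding a pattern of length four that were conjectured by Guibert and recorded by Ouchterlony.

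\section{Introduction}

Write $\cS_n$ for the set of permutations $\pi=\pi_1\pi_2\cdots\pi_n$ of $[n]=\{1,\ldots,n\}$, and $\cI_n$ for the set of involutions among them. The {\em descent set} and the {\em peak set} of $\pi$ are
$$\Des(\pi)=\{i\mid \pi_i>\pi_{i+1}\},\qquad \Peak(\pi)=\{i\mid 1<i<n,\ \pi_{i-1}<\pi_i>\pi_{i+1}\}.$$
We call $\pi$ {\em alternating} if its descents are the even numbers in $[n-1]$, and {\em reverse alternating} if they are the odd ones. The involutions of these two kinds form the sets $\AI_n$ and $\RAI_n$. More generally, $\DA_n$ (resp. $\DRA_n$) is the set of all $\pi\in\cS_n$ for which both $\pi$ and $\pi^{-1}$ are alternating (resp. reverse alternating). Members of $\DA_n$ are called {\em doubly alternating}.

A permutation {\em avoids} a pattern $\sigma$ if none of its subsequences is in the same relative order as $\sigma$. For any set $\mathcal B$ of permutations, $\mathcal B(\sigma)$ denotes the set of its members that avoid $\sigma$. For $\alpha\in\cS_k$, the {\em direct sum} $\alpha\oplus\tau$ consists of $\alpha$ followed by $\tau$ with every entry increased by $k$. Put $I_k=12\cdots k$, $J_k=k\cdots21$ and
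$$F_{a,k}=J_a\oplus I_{k-a}\qquad(1\le a\le k).$$
These patterns interpolate between $F_{1,k}=I_k$ and $F_{k,k}=J_k$.

For $a\ge1$, let $Q_a(\pi)$ be the Robinson--Schensted recording tableau of the longest $J_a$-avoiding prefix of $\pi$. Thus $Q_1(\pi)$ is empty, and $Q_a(\pi)$ is the whole recording tableau when $\pi$ avoids $J_a$. For $a\ge 2$ the tableau $Q_a(\pi)$ determines the first $a-1$ descents of $\pi$, or all of them if there are fewer. Indeed, let the prefix have length $j$. The descents smaller than $j$ are those of the tableau. If $j<n$, then $\pi_{j+1}$ ends an occurrence of $J_a$ and $\pi_j$ does not, so $j$ is a descent and at least $a-1$ descents lie in $[j]$.

\begin{example}
For $\pi=3\,6\,1\,5\,2\,8\,7\,4$ we have $\Des(\pi)=\{2,4,6,7\}$ and $\Peak(\pi)=\{2,4,6\}$. The longest $321$-avoiding prefix is $3\,6\,1\,5$, and $Q_3(\pi)$ has rows $1\,2$ and $3\,4$.
\end{example}

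Backelin, West and Xin \cite{BWX}, building on work of Babson and West \cite{BW}, proved that $|\cS_n(F_{a,k}\oplus\tau)|$ does not depend on $a$. The same holds for involutions, by Jaggard \cite{Jaggard} for $k\le3$ and by Bousquet-M\'elou and Steingr\'imsson \cite{BMS} in general. Proofs by growth diagrams were given by Krattenthaler \cite{Kratt}, Bloom and Saracino \cite{BS}, and Dobner \cite{Dobner}.

Yan, Wang and Zhou \cite{YWZ} found a bijection between $\cI_n(I_3\oplus\tau)$ and $\cI_n(J_3\oplus\tau)$ that preserves the peak set. Zhou and Yan \cite{ZY} extended this equidistribution to every $k$, for permutations, for involutions and for transversals of Young diagrams. To our knowledge theirs is the strongest result of this kind. It yields $|\AI_n(I_k\oplus\tau)|=|\AI_n(J_k\oplus\tau)|$ for nonempty $\tau$. This line of work began with conjectures of Barnabei, Bonetti, Castronuovo and Silimbani \cite{BBCS}, which have since been confirmed; see \cite[Section 1]{ZY}. For the number of descents on involutions avoiding a pattern of length four, see Castronuovo \cite{Cast}.

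The peak set does not tell whether $\pi_1>\pi_2$, so it cannot recognize reverse alternating permutations. In fact $1234$ and $2134$ are not Wilf-equivalent on $\RAI_{2n}$ \cite{BBCS}. On the other hand, Gowravaram and Jagadeesan \cite{GJ} showed that the prefixes $213$ and $321$ can be exchanged on both alternating and reverse alternating permutations, and Yan \cite{Yan} extended their work to longer prefixes. Those results put no condition on the inverse.

Pattern avoidance in doubly alternating permutations was studied by Ouchterlony \cite{Ouch}. He proved that $|\DA_n(12\oplus\tau)|=|\DA_n(21\oplus\tau)|$ for nonempty $\tau$, and that
\begin{equation}\label{eq:ouch}
|\DA_{2n}(1234)|=|\cS_n(1234)|.
\end{equation}
The following equalities go back to computations of Guibert. We know of no earlier proof.

\begin{conjecture}\label{conj}
(see \cite{Ouch}, Conjecture 7.1) For $n\ge1$, each of the sets
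$$\DA_{2n+1}(1243),\quad \DA_{2n}(1432),\quad \DA_{2n+1}(1432),\quad \DA_{2n}(2341),\quad \DA_{2n}(3421)$$
has cardinality $|\cS_n(1234)|$.
\end{conjecture}

For $\pi\in\cS_n$, $a\ge1$ and $m\ge0$, define
$$\st_{a,m}(\pi)=\bigl(\Peak(\pi),\ Q_a(\pi),\ \{i\in\Des(\pi)\mid i\ge n-m\}\bigr).$$
Our main result is as follows.

\begin{theorem}\label{main}
Let $n\ge1$ and $1\le a\le k$, and let $\tau$ be a pattern of length $m\ge0$.
\begin{itemize}
\item[(1)] There is a bijection from $\cI_n(F_{a,k}\oplus\tau)$ to $\cI_n(J_k\oplus\tau)$ that preserves $\st_{a,m}(\pi)$.
\item[(2)] There is a bijection from $\cS_n(F_{a,k}\oplus\tau)$ to $\cS_n(J_k\oplus\tau)$ that preserves both $\st_{a,m}(\pi)$ and $\st_{a,m}(\pi^{-1})$.
\end{itemize}
\end{theorem}

The theorems of \cite{YWZ,ZY} on permutations and involutions are recovered by taking $a=1$ and keeping only $\Peak(\pi)$. The principal new feature is the tableau $Q_a$. The second is the simultaneous control of $\pi$ and $\pi^{-1}$.

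For $a<k$, neither subscript of $\st_{a,m}$ can be increased. To see this, take $n=k+m$, with $\tau$ an involution in part (1). Each class then omits only the pattern that defines it, and $a$ and $k-1=n-m-1$ are descents of $J_k\oplus\tau$ but not of $F_{a,k}\oplus\tau$.

\begin{corollary}\label{cor}
Let $n\ge1$ and let $\tau$ be a nonempty pattern. Then
\begin{align}
|\DA_n(F_{a,k}\oplus\tau)|&=|\DA_n(J_k\oplus\tau)| &&(1\le a\le k),\label{eq:DA}\\
|\DRA_n(F_{a,k}\oplus\tau)|&=|\DRA_n(J_k\oplus\tau)| &&(2\le a\le k),\label{eq:DRA}\\
|\RAI_n(F_{a,k}\oplus\tau)|&=|\RAI_n(J_k\oplus\tau)| &&(2\le a\le k).\label{eq:RAI}
\end{align}
\end{corollary}

The proof of Theorem \ref{main} uses three known ideas: the white and gray colouring of \cite{BW,BWX}, the conjugation of shapes along the border of a diagram \cite{CDDSY,Kratt}, and the restoration of peaks after conjugation \cite{YWZ,ZY}. To these we add a colouring in which a prescribed family of $J_a$-avoiding rectangles is forced to be white. The shapes of these rectangles are conjugated once in passing from $F_{a,k}$ to $I_k$, and once more in passing from $I_k$ to $J_k$, so they return to their original values. An induction over the families of rectangles finishes the proof. This last step is a counting argument, so we do not obtain a direct algorithm for the bijections.

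In Section \ref{sec:2} we prove a version of Theorem \ref{main} for transversals of arbitrary Young diagrams, and deduce Theorem \ref{main} and Corollary \ref{cor}. In Section \ref{sec:3} we prove Conjecture \ref{conj}.

\section{Proof of Theorem \ref{main}}\label{sec:2}

We first fix our conventions. The square $(i,j)$ lies in column $i$ and row $j$. Columns are numbered from the left and rows from the bottom. For a lattice point $z=(x,y)$ with $0\le x,y\le n$, put $R_z=[x]\times[y]$; a {\em rectangle} always means a set of this form. A {\em Young diagram} $\lambda\subseteq[n]\times[n]$ is a union of rectangles, and $c_i(\lambda)$ is the height of its $i$-th column. The {\em border} $\partial\lambda$ consists of the points $z=(x,y)$ with $R_z\subseteq\lambda$ and $(x+1,y+1)\notin\lambda$. It is a lattice path from $(0,n)$ to $(n,0)$. Column $i$ contributes the east step that ends at $(i,c_i(\lambda))$, and each row contributes a south step.

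A {\em placement} in $\lambda$ is a set of squares of $\lambda$, called {\em dots}, with at most one in each row and column. A {\em transversal} is a placement $T=\{(i,t_i)\}_{i=1}^n$ with $n$ dots. Reflecting $T$ in the main diagonal gives a transversal $T^{-1}$ of the reflected diagram. If $\lambda$ is self-conjugate and $T=T^{-1}$, then $T$ is {\em symmetric}. Let $\cT_\lambda$ and $\ST_\lambda$ be the sets of transversals and of symmetric transversals of $\lambda$. An {\em occurrence} of a pattern $\sigma$ is a set of dots that is ordered like $\sigma$ and lies in some rectangle $R_z\subseteq\lambda$. The sets $\cT_\lambda(\sigma)$ and $\ST_\lambda(\sigma)$ consist of the transversals with no such occurrence. As in \cite{YWZ}, we put
$$\Peak(T)=\{i\mid 1<i<n,\ c_{i-1}(\lambda)=c_i(\lambda)=c_{i+1}(\lambda),\ t_{i-1}<t_i>t_{i+1}\}.$$

For a placement $P$ in $\lambda$ and a rectangle $R_z\subseteq\lambda$, let $\sh_z(P)$ be the Robinson--Schensted shape of the dots in $R_z$, read from left to right. For a partition $\mu$, write $\mu'$ for its conjugate and $\ell(\mu)$ for its number of parts. We use three classical facts \cite[Chapter 7]{Stanley}.
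\begin{itemize}
\item The rectangle $R_z$ contains $J_a$ if and only if $\ell(\sh_z(P))\ge a$, and it contains $I_a$ if and only if $\ell(\sh_z(P)')\ge a$.
\item We have $\sh_{(y,x)}(P^{-1})=\sh_{(x,y)}(P)$.
\item Suppose that columns $u+1,\ldots,v$ have the same height $h$ and that each holds a dot. Then the shapes at $(u,h),\ldots,(v,h)$ grow one square at a time, so they encode a standard skew tableau. This tableau has the same descents as the sequence of heights of those dots. (A descent of a tableau is an entry $i$ such that $i+1$ lies in a row of larger index.)
\end{itemize}

We also need two known theorems. The first summarizes Fomin's growth diagrams.

\begin{theorem}\label{growth}
(\cite{Kratt}, Section 2) Let $K$ be a Young diagram. The map $P\mapsto(\sh_z(P))_{z\in\partial K}$ is a bijection from the placements in $K$ to the labellings of $\partial K$ by partitions in which both ends have label $\emptyset$, each east step keeps the label or adds one square, and each south step keeps the label or removes one square. A step keeps the label exactly when its column or row holds no dot.

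Moreover, for a square $(x,y)\in K$, the shape $\sh_{(x,y)}(P)$ is determined by the shapes at $(x-1,y-1)$, $(x-1,y)$ and $(x,y-1)$ and by whether $(x,y)$ is a dot.
\end{theorem}

An entry $i$ of a standard skew tableau, other than the first and the last, is a {\em peak} if $i$ is a descent and $i-1$ is not. It is a {\em valley} if $i-1$ is a descent and $i$ is not.

\begin{theorem}\label{peakval}
(\cite{ZY}, Theorem 1.1) On the standard tableaux of any skew shape $\nu/\mu$, the peak set and the valley set have the same distribution.
\end{theorem}

We regard a standard tableau of shape $\nu/\mu$ as a chain of partitions from $\mu$ to $\nu$. Conjugating the chain exchanges peaks and valleys. So Theorem \ref{peakval} gives a bijection $g_{\mu,\nu}$, preserving the peak set, from the chains from $\mu$ to $\nu$ onto the chains from $\mu'$ to $\nu'$. Take the identity when $(\mu,\nu)=(\mu',\nu')$, and otherwise make the choices so that $g_{\mu',\nu'}=g_{\mu,\nu}^{-1}$. Together these maps form an involution $g$ on the set of all such chains, which we fix from now on.

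For $T\in\cT_\lambda$, let
$$Z_a(T)=\{z\in\partial\lambda\mid \ell(\sh_z(T))<a\}$$
be the set of border points whose rectangles avoid $J_a$. The {\em $a$-profile} of $T$ is
$$\bigl(\Peak(T),\ \Peak(T^{-1}),\ Z_a(T),\ (\sh_z(T))_{z\in Z_a(T)}\bigr).$$
Theorem \ref{main} rests on the next two results. The second contains \cite[Theorems 1.3 and 1.6]{ZY}.

\begin{theorem}\label{board}
For every Young diagram $\lambda$ and all $1\le a\le k$, there is a bijection $\Psi:\cT_\lambda(F_{a,k})\to\cT_\lambda(J_k)$ that preserves the $a$-profile. If $\lambda$ is self-conjugate, there is also such a bijection from $\ST_\lambda(F_{a,k})$ to $\ST_\lambda(J_k)$.
\end{theorem}

\begin{theorem}\label{boardtau}
For every Young diagram $\lambda$, all $1\le a\le k$ and every pattern $\tau$, there is a bijection $\Phi:\cT_\lambda(F_{a,k}\oplus\tau)\to\cT_\lambda(J_k\oplus\tau)$ that preserves the $a$-profile. If $\lambda$ is self-conjugate, there is also such a bijection from $\ST_\lambda(F_{a,k}\oplus\tau)$ to $\ST_\lambda(J_k\oplus\tau)$.
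\end{theorem}

\subsection{Proof of Theorem \ref{board}}

Fix a Young diagram $\lambda$, a subset $Z\subseteq\partial\lambda$ and a set $\Pi$ of nonempty patterns. Put $Y=\bigcup_{z\in Z}R_z$.

\noindent{\bf The colouring relative to $Z$ and $\Pi$.}\\
Let $T\in\cT_\lambda$. A {\em witness} is an occurrence in $T$ of a member of $\Pi$ that has no dot in $Y$. It {\em dominates} the square $(x,y)$ if each of its dots $(i,j)$ satisfies $i>x$ and $j>y$. The squares dominated by at least one witness form a Young diagram $W(T)\subseteq\lambda$. Define
$$K(T)=Y\cup W(T).$$
We also allow $\Pi=\{\epsilon\}$, where $\epsilon$ is the empty pattern, and in that case we put $K(T)=\lambda$. The dots in $K(T)$ are {\em white} and the others are {\em gray}. Each row and each column takes the colour of its dot. For $Z=\emptyset$ this is the colouring of \cite{BW,BWX}.

Column $i$ is {\em covered} if $(i,c_i(\lambda))\in Z$. Columns $i$ and $i+1$ are {\em linked} if they have the same height in $\lambda$ and neither is covered. In that case $(i,c_i(\lambda))$ is the only point of $\partial\lambda$ with first coordinate $i$. Hence
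\begin{equation}\label{eq:linked}
\text{if columns $i$ and $i+1$ are linked, no point of $Z$ has first coordinate $i$.}
\end{equation}
A {\em column block} of $T$ is a maximal interval of white columns in which any two consecutive columns are linked. Let $\mathrm{CP}_Z(T)$ be the set of $i\in\Peak(T)$ for which none of the columns $i-1,i,i+1$ is covered. Reflecting everything in the diagonal, we define covered rows, linked rows, {\em row blocks} and the set $\mathrm{RP}_Z(T)\subseteq\Peak(T^{-1})$. Every statement below about columns has a counterpart for rows.

The first lemma adapts standard arguments for $Z=\emptyset$; compare \cite{BW,GJ,YWZ}.

\begin{lemma}\label{colour}
Let $T\in\cT_\lambda$ and $K=K(T)$.
\begin{itemize}
\item[(1)] If $L\in\cT_\lambda$ has the same dots outside $K$ as $T$, then $K(L)=K$.
\item[(2)] Let columns $i$ and $i+1$ be linked. If both are white, they have the same height in $K$. If exactly one is white, its dot is the lower of the two.
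\item[(3)] The set $\mathrm{CP}_Z(T)$ is determined by the gray dots together with the peak sets of the words $t_{u+1}\cdots t_v$, where $\{u+1,\ldots,v\}$ runs over the column blocks.
\end{itemize}
\end{lemma}

\pf Parts (1) and (2) are trivial for $\Pi=\{\epsilon\}$, so in proving them we exclude this case.

(1) Let $(x,y)\in W(T)$. Among the witnesses in $T$ that dominate $(x,y)$, choose one whose first column is as far right as possible. If one of its dots were in $W(T)$, a witness dominating that dot would dominate $(x,y)$ and begin further right. So all its dots lie outside $K$, and it is also a witness in $L$. Thus $W(T)\subseteq W(L)$.

Conversely, let a witness in $L$ dominate $(x,y)$. If it has no dot in $K$, it is a witness in $T$. Otherwise it has a dot in $K\setminus Y\subseteq W(T)$, and this dot is above and to the right of $(x,y)$. In both cases $(x,y)\in W(T)$.

(2) By (\ref{eq:linked}), the two columns have the same height in $Y$. Put $h=c_i(K)$ and suppose that $c_{i+1}(K)<h$. Then $(i,h)\in W(T)$ and $(i+1,h)\notin W(T)$. A witness dominating $(i,h)$ must therefore use column $i+1$, and so $t_{i+1}>h$.

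It follows that $c_{i+1}(K)=h$ whenever column $i+1$ is white, and that $t_{i+1}>h$ whenever it is gray. Thus each of the two dots is white exactly when its height is at most $h$. Both assertions follow.

(3) The gray dots determine the colours of all columns, and hence the blocks. Let column $i$ be linked to both its neighbours, and apply (2). If column $i$ is gray, then $i$ is a peak exactly when no gray neighbour has a higher dot. If it is white, then $i$ can be a peak only when both neighbours are white, and then the three columns lie in one block. \qed

\begin{lemma}\label{contain}
Let $T\in\cT_\lambda$, and let $\alpha$ be a nonempty pattern that occurs in none of the rectangles $R_z$ with $z\in Z$. Then $T$ contains $\alpha\oplus\rho$ for some $\rho\in\Pi$ if and only if $\alpha$ occurs in a rectangle contained in $K(T)$.
\end{lemma}

\pf The case $\Pi=\{\epsilon\}$ is clear. Otherwise, consider an occurrence of $\alpha\oplus\rho$. If a dot of its $\rho$-part were in some $R_z$ with $z\in Z$, the whole $\alpha$-part would be in $R_z$ too. Hence the $\rho$-part is a witness. It dominates every square of the smallest rectangle containing the $\alpha$-part.

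Conversely, let $\alpha$ occur in $R_{(x,y)}\subseteq K(T)$. By hypothesis the square $(x,y)$ is not in $Y$. So a witness dominates it, and this witness extends the occurrence of $\alpha$ to an occurrence of some $\alpha\oplus\rho$. \qed

\noindent{\bf The involution $\Theta_{Z,\Pi}$.}\\
Let $T\in\cT_\lambda$ and $K=K(T)$. The white dots form a placement in $K$, and we label each $z\in\partial K$ by $\sh_z(T)$. By Lemma \ref{colour}(2), the steps of a block form a straight segment of $\partial K$. Call a point {\em inner} if it lies between two steps of the same block. The labels on a block form a chain of partitions growing one square at a time, when read from left to right for a column block and from bottom to top for a row block. Change the labels as follows.
\begin{itemize}
\item At every point that is not inner, replace the label by its conjugate.
\item On every block, replace the chain $C$ by $g(C)$.
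\end{itemize}
The two rules agree at the ends of a block. The new labelling satisfies the conditions of Theorem \ref{growth}, and the steps that keep the label are the same as before. So it comes from a unique placement in $K$, which occupies exactly the white rows and columns. Let $\Theta_{Z,\Pi}(T)\in\cT_\lambda$ be the union of this placement and the gray dots of $T$.

\begin{lemma}\label{theta}
The map $\Theta=\Theta_{Z,\Pi}$ is an involution on $\cT_\lambda$. For $L=\Theta(T)$ the following hold.
\begin{itemize}
\item[(1)] $K(L)=K(T)$.
\item[(2)] $\sh_z(L)=\sh_z(T)'$ if $z\in Z$, or if $R_z$ is a maximal nonempty rectangle in $K(T)$.
\item[(3)] $\mathrm{CP}_Z(L)=\mathrm{CP}_Z(T)$ and $\mathrm{RP}_Z(L)=\mathrm{RP}_Z(T)$.
\item[(4)] If $\lambda$ and $Z$ are symmetric about the diagonal and $\Pi$ is closed under inverses, then $\Theta(T^{-1})=L^{-1}$.
\end{itemize}
\end{lemma}

\pf Lemma \ref{colour}(1) gives (1). Hence $T$ and $L$ have the same gray dots and the same blocks. Conjugation and $g$ are involutions, so $\Theta(L)=T$.

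For (2) it suffices to show that $z$ lies on $\partial K$ and is not inner. If $z=(x,y)\in Z$, then $R_z\subseteq K$ and $(x+1,y+1)\notin\lambda$, so $z\in\partial K$. It is not inner, by (\ref{eq:linked}) and its counterpart for rows. If $R_z$ is a maximal nonempty rectangle in $K$, then $z$ lies between an east step and a south step of $\partial K$, so again it is not inner.

The chain on a block has the same peak set as the word formed by the dots of that block, and $g$ preserves this set. So (3) follows from Lemma \ref{colour}(3). Finally, under the hypotheses of (4), reflection carries $K(T)$, its labels and its blocks to those of $T^{-1}$, and the construction treats row blocks and column blocks alike. \qed

For $T\in\cT_\lambda$, put
$$d_Z(T)=\bigl((\sh_z(T))_{z\in Z},\ \mathrm{CP}_Z(T),\ \mathrm{RP}_Z(T)\bigr).$$
Let $\cU_Z$ (resp. $\cV_Z$) be the set of transversals of $\lambda$ in which no $R_z$ with $z\in Z$ contains $J_a$ (resp. $I_a$). Thus $T\in\cU_Z$ means that $Z\subseteq Z_a(T)$.

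\begin{lemma}\label{twice}
Let $\Theta_1=\Theta_{Z,\{I_{k-a}\}}$ and $\Theta_0=\Theta_{Z,\{\epsilon\}}$. Then $\Theta_0\circ\Theta_1$ is a bijection from $\cU_Z\cap\cT_\lambda(F_{a,k})$ to $\cU_Z\cap\cT_\lambda(J_k)$ that preserves $d_Z$. If $\lambda$ and $Z$ are symmetric about the diagonal, it restricts to a bijection between the symmetric members of these sets.
\end{lemma}

\pf By Lemma \ref{theta}(2), each of $\Theta_0$ and $\Theta_1$ interchanges $\cU_Z$ and $\cV_Z$.

Let $T\in\cU_Z$ and $L=\Theta_1(T)\in\cV_Z$, and let $K=K(T)=K(L)$ be the diagram used by $\Theta_1$. By Lemma \ref{contain}, $T$ contains $J_a\oplus I_{k-a}$ if and only if some maximal rectangle of $K$ contains $J_a$ in $T$. By Lemma \ref{theta}(2), this holds if and only if some maximal rectangle of $K$ contains $I_a$ in $L$. By Lemma \ref{contain} again, this means that $L$ contains $I_a\oplus I_{k-a}=I_k$.

For $\Theta_0$ the diagram $K$ is all of $\lambda$, so Lemma \ref{theta}(2) shows that $\Theta_0$ interchanges $\cT_\lambda(I_k)$ and $\cT_\lambda(J_k)$. We thus have bijections
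$$\cU_Z\cap\cT_\lambda(F_{a,k})\xrightarrow{\ \Theta_1\ }\cV_Z\cap\cT_\lambda(I_k)\xrightarrow{\ \Theta_0\ }\cU_Z\cap\cT_\lambda(J_k).$$
Each of them conjugates the shapes on $Z$ and preserves $\mathrm{CP}_Z$ and $\mathrm{RP}_Z$. Their composition therefore preserves $d_Z$. The last assertion follows from Lemma \ref{theta}(4). \qed

\begin{example}\label{ex:twice}
Let $\lambda=[5]\times[5]$, $a=2$, $k=3$ and $T=3\,4\,5\,2\,1$. For $Z=\{(3,5)\}$ the first three dots are white, and
$$3\,4\,5\,2\,1\xrightarrow{\ \Theta_1\ }5\,4\,3\,2\,1\xrightarrow{\ \Theta_0\ }1\,2\,3\,4\,5.$$
The shape at $(3,5)$ goes from $(3)$ to $(1,1,1)$ and back. For $Z=\emptyset$ the third dot is gray, and $\Theta_1$ gives $4\,3\,5\,2\,1$, whose shape at $(3,5)$ is $(2,1)$.
\end{example}

Two difficulties remain. The bijection of Lemma \ref{twice} may change $Z_a(T)$, as it does in Example \ref{ex:twice}. It also gives no control over peaks that involve both covered and uncovered columns. The next lemma shows that the second difficulty disappears when $Z$ is all of $Z_a(T)$.

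\begin{lemma}\label{exact}
If $Z_a(T)=Z$, then $d_Z(T)$ determines the $a$-profile of $T$.
\end{lemma}

\pf We show how to recover $\Peak(T)$; rows are treated in the same way. Suppose that columns $i-1,i,i+1$ have height $h$ in $\lambda$, and put $\mu^j=\sh_{(j,h)}(T)$ for $i-2\le j\le i+1$. These shapes increase with $j$, and column $j\in\{i-1,i,i+1\}$ is covered exactly when $\ell(\mu^j)<a$. If column $i-1$ is not covered, then none of the three is, and $\mathrm{CP}_Z(T)$ tells whether $i$ is a peak.

Now let $j\in\{i-1,i\}$ be a covered column. If column $j+1$ is covered too, then $\mu^{j-1},\mu^j,\mu^{j+1}$ are recorded in $d_Z(T)$, and they tell whether $t_j>t_{j+1}$. If column $j+1$ is not covered, then the square $\mu^{j+1}/\mu^j$ lies in row $a$, while $\mu^j/\mu^{j-1}$ lies in a row of smaller index. In this case $t_j>t_{j+1}$.

Consequently, if column $i-1$ is covered and column $i$ is not, then $i$ is not a peak. If both are covered, then both comparisons that define a peak at $i$ are known. \qed

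\noindent{\bf Proof of Theorem \ref{board}.}
Let $p$ and $q$ range over the $a$-profiles of transversals of $\lambda$, and write $Z(p)$ for the third component of $p$. Let $N_F(p)$ and $N_J(p)$ be the numbers of transversals with profile $p$ in $\cT_\lambda(F_{a,k})$ and in $\cT_\lambda(J_k)$. We prove that $N_F(p)=N_J(p)$ by downward induction on $|Z(p)|$.

Fix $p$ and put $Z=Z(p)$. If $Z\subseteq Z(q)$, then all transversals with profile $q$ have the same value of $d_Z$, which we denote by $d_Z(q)$. Lemma \ref{twice} gives
$$\sum_{q}N_F(q)=\sum_qN_J(q),$$
where both sums run over the profiles $q$ with $Z(q)\supseteq Z$ and $d_Z(q)=d_Z(p)$. By Lemma \ref{exact}, the only such $q$ with $Z(q)=Z$ is $p$ itself. Every other $q$ has $|Z(q)|>|Z|$, and so $N_F(q)=N_J(q)$ by induction. (There is no other $q$ when $|Z|$ is as large as possible.) Cancelling these terms leaves $N_F(p)=N_J(p)$, and the bijection $\Psi$ exists.

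If $\lambda$ is self-conjugate and $T$ is symmetric, then $Z_a(T)$ is symmetric about the diagonal. So the same induction applies to symmetric transversals and their profiles, by the last assertion of Lemma \ref{twice}. \qed

\subsection{Proof of Theorem \ref{boardtau}}

We follow the reduction of \cite{BW,BWX}. The additional point to check is that preserving shapes on the border of the white diagram preserves the required shapes on the border of $\lambda$.

\noindent{\bf Proof of Theorem \ref{boardtau}.}
By Theorem \ref{board} we may assume that $\tau$ is nonempty. Use the colouring with $Z=\emptyset$. Take $\Pi=\{\tau\}$ for the first assertion and $\Pi=\{\tau,\tau^{-1}\}$ for the second.

Sort the transversals of $\lambda$ into classes according to the pair $(K,G)$, where $K=K(T)$ and $G$ is the set of gray dots. By Lemma \ref{colour}(1), a class consists of all sets $G\cup P$, where $P$ is a placement in $K$ that occupies exactly the rows and columns missed by $G$. Deleting the gray rows and columns from $K$ leaves a Young diagram $\lambda^*$, possibly empty, and gives a bijection $T\mapsto T^*$ from the class to $\cT_{\lambda^*}$. In the second setting, if the class contains a symmetric transversal, then $K$ and $G$ are symmetric. Then $\lambda^*$ is self-conjugate, and $T$ is symmetric if and only if $T^*$ is.

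Let $\alpha$ be $F_{a,k}$ or $J_k$. By Lemma \ref{contain}, $T^*$ avoids $\alpha$ if and only if $T$ avoids $\alpha\oplus\rho$ for all $\rho\in\Pi$. Since $\alpha$ is an involution, a symmetric transversal avoids $\alpha\oplus\tau$ if and only if it avoids $\alpha\oplus\tau^{-1}$. So in either setting we obtain a bijection $\Phi$ between the required sets by letting $L=\Phi(T)$ be the member of the class of $T$ with $L^*=\Psi(T^*)$. We must show that $T$ and $L$ have the same $a$-profile.

By Lemma \ref{colour}(2), the columns of a block become consecutive columns of equal height in $\lambda^*$. The peaks within the blocks can therefore be read from $\Peak(T^*)=\Peak(L^*)$. No column is covered, so Lemma \ref{colour}(3) gives $\Peak(T)=\Peak(L)$. In the same way $\Peak(T^{-1})=\Peak(L^{-1})$.

For $w=(u,v)\in\partial K$, let $w^*=(u^*,v^*)$, where $u^*$ is the number of white columns in $[u]$ and $v^*$ is the number of white rows in $[v]$. Then $w^*\in\partial\lambda^*$. We have $\sh_w(T)=\sh_{w^*}(T^*)$, and likewise for $L$. Since $T^*$ and $L^*$ have the same $a$-profile,
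\begin{equation}\label{eq:border}
\sh_w(L)=\sh_w(T)\qquad\text{for all $w\in\partial K$ with $\ell(\sh_w(T))<a$.}
\end{equation}

Now let $z=(x,y)\in Z_a(T)$. We claim that $\sh_w(L)=\sh_w(T)$ for every point $w=(u,v)$ with $u\le x$, $v\le y$ and $(u+1,v+1)\notin K$. We use induction on $u+v$.

\noindent{\bf Case 1.} $R_w\subseteq K$. Then $w\in\partial K$. Also $\ell(\sh_w(T))<a$, because $R_w\subseteq R_z$. So (\ref{eq:border}) applies.

\noindent{\bf Case 2.} $R_w\not\subseteq K$. Then $u,v\ge1$, and the square $(u,v)$ lies outside $K$. Hence it is a dot of $T$ if and only if it is a dot of $L$. The induction hypothesis applies to the points $(u-1,v-1)$, $(u-1,v)$ and $(u,v-1)$. The last part of Theorem \ref{growth}, used for $\lambda$, now gives $\sh_w(L)=\sh_w(T)$.

The claim applies to $w=z$, because $(x+1,y+1)\notin\lambda$. Hence $Z_a(T)\subseteq Z_a(L)$, and the shapes agree on $Z_a(T)$. Exchanging the roles of $T$ and $L$ gives the opposite inclusion. \qed

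\noindent{\bf Proof of Theorem \ref{main}.}
Take $\lambda=[n]\times[n]$, so that $\cT_\lambda=\cS_n$ and $\ST_\lambda=\cI_n$, and let $\Phi$ be the bijection constructed for Theorem \ref{boardtau}. The shapes at $(0,n),\ldots,(n,n)$ encode the recording tableau of $\pi$, and those with fewer than $a$ parts encode $Q_a(\pi)$. In the same way, the shapes at $(n,0),\ldots,(n,n)$ with fewer than $a$ parts encode $Q_a(\pi^{-1})$. So $\Phi$ preserves the first two components of $\st_{a,m}(\pi)$ and of $\st_{a,m}(\pi^{-1})$.

The third component is empty if $m=0$. If $m\ge1$, every white dot has at least $m$ dots to its right, so the last $m$ columns are gray. Let $i\in[n-1]$ with $i\ge n-m$, so that column $i+1$ is gray. If column $i$ is gray, then $\Phi$ fixes both dots. If it is white, then by Lemma \ref{colour}(2) the index $i$ is a descent of neither $\pi$ nor $\Phi(\pi)$. The same argument applies to rows. \qed

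\noindent{\bf Proof of Corollary \ref{cor}.}
We may assume that $n\ge2$. A permutation in $\cS_n$ is alternating exactly when every even $i$ with $1<i<n$ is a peak and, if $n$ is even, $n-1$ is not a descent. This property is determined by $\st_{a,m}$ when $m\ge1$. A permutation is reverse alternating exactly when $1$ is a descent, every odd $i$ with $1<i<n$ is a peak and, if $n$ is odd, $n-1$ is not a descent. This is determined by $\st_{a,m}$ when $a\ge2$ and $m\ge1$. Now apply Theorem \ref{main}. \qed

For even $n$, this description of reverse alternating permutations does not use the third component of $\st_{a,m}$. Hence (\ref{eq:DRA}) and (\ref{eq:RAI}) also hold for empty $\tau$ when $n$ is even.

\section{Proof of Conjecture \ref{conj}}\label{sec:3}

The three cases of even length will follow from Corollary \ref{cor} and symmetry. For odd length we need one more enumeration.

For $\pi\in\cS_N$, the {\em complement} and the {\em reverse-complement} are given by $\pi^c_i=N+1-\pi_i$ and $\pi^{rc}_i=N+1-\pi_{N+1-i}$. The reverse-complement commutes with inversion and sends a descent $i$ to a descent $N-i$. The inverse of $\pi^c$ is $\pi^{-1}$ read backwards. It follows that for every pattern $\sigma$,
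\begin{align}
|\DA_{2n}(\sigma)|&=|\DA_{2n}(\sigma^{rc})|=|\DRA_{2n}(\sigma^c)|,\label{eq:even}\\
|\DA_{2n+1}(\sigma)|&=|\DRA_{2n+1}(\sigma^{rc})|.\label{eq:odd}
\end{align}
For $n\ge1$, define
$$\cE_n=\bigl\{\pi\in\cS_{2n-1}\mid \Des(\pi)\setminus\{2n-2\}=\Des(\pi^{-1})\setminus\{2n-2\}=\{2,4,\ldots,2n-4\}\bigr\}.$$
The deletion in the next proof was used for involutions in \cite{BBCS}.

\begin{lemma}\label{delete}
For $n\ge1$, we have $|\DA_{2n+1}(1243)|=|\cE_n(2134)|$.
\end{lemma}

\pf Both sides equal $1$ for $n=1$. Let $n\ge2$, $N=2n+1$ and $\pi\in\DA_N(1243)$. The entry $N$ is in an even position. It precedes $N-1$, because $N-1\in\Des(\pi^{-1})$. If its position were at least $4$, then $\pi_1,\pi_2,N,N-1$ would form the pattern $1243$. Hence $\pi_2=N$. Since $\pi^{-1}$ also lies in $\DA_N(1243)$, we have $\pi_N=2$. Deleting these two entries and standardizing gives $\sigma\in\cS_{2n-1}(1243)$ with
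\begin{equation}\label{eq:sigma}
\Des(\sigma)\setminus\{1\}=\Des(\sigma^{-1})\setminus\{1\}=\{3,5,\ldots,2n-3\}.
\end{equation}

Conversely, given such a $\sigma$, let $\pi\in\cS_N$ have $\pi_2=N$, $\pi_N=2$ and its other entries ordered like $\sigma$. Clearly $\pi_1<\pi_2>\pi_3$, and (\ref{eq:sigma}) gives $\pi_3<\pi_4>\cdots<\pi_{2n}$. The entry $\pi_{2n}$ exceeds $\pi_{2n-1}$ and differs from $2$, so $\pi_{2n}>\pi_N$. Thus $\pi$ is alternating. So is $\pi^{-1}$, since the construction commutes with inversion. In an occurrence of $1243$, the entry $N$ would need two entries before it, and the final entry $2$ would need two smaller entries. So neither can take part, and $\pi$ avoids $1243$.

Finally, the reverse-complement maps the set of $\sigma\in\cS_{2n-1}(1243)$ satisfying (\ref{eq:sigma}) onto $\cE_n(2134)$. \qed

The next lemma is a companion to (\ref{eq:ouch}) in odd length. We prove it with the unitary integrals familiar from \cite{Rains}.

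\begin{lemma}\label{integral}
For $n\ge1$, we have $|\cE_n(1234)|=|\cS_n(1234)|$.
\end{lemma}

\pf A $1234$-avoiding permutation has no three consecutive ascents. So if it has no descent at $1,3,\ldots,2n-3$, it has descents at $2,4,\ldots,2n-4$. The Robinson--Schensted correspondence therefore gives
$$|\cE_n(1234)|=\sum_{\nu}b_\nu^2.$$
Here $\nu$ runs over the partitions of $2n-1$ with at most three columns, and $b_\nu$ counts the standard tableaux of shape $\nu$ with no descent at $1,3,\ldots,2n-3$. Such a tableau amounts to a sequence of $n-1$ horizontal strips of size two, followed by one more square. By the Pieri rule, $b_\nu$ is the coefficient of the Schur function $s_{\nu'}$ in $e_2^{n-1}e_1$, where $e_r$ is the $r$-th elementary symmetric function.

Evaluate these functions at the eigenvalues $x_1,x_2,x_3$ of a matrix in the unitary group $U(3)$. The $s_\mu$ with $\ell(\mu)>3$ vanish. The others are distinct irreducible characters, so they are orthonormal for the Haar probability measure. Moreover $e_2=x_1x_2x_3\,\overline{e_1}$, so $|e_2|=|e_1|$. Hence
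$$\sum_\nu b_\nu^2=\int_{U(3)}|e_2^{n-1}e_1|^2=\int_{U(3)}|e_1^n|^2=\sum_{\mu\vdash n,\ \ell(\mu)\le3}(f^\mu)^2,$$
where $f^\mu$ is the number of standard tableaux of shape $\mu$. The last sum equals $|\cS_n(4321)|=|\cS_n(1234)|$. \qed

\noindent{\bf Proof of Conjecture \ref{conj}.}
We begin with even length. By (\ref{eq:even}), and by (\ref{eq:DA}) with $a=1$, $k=3$ and $\tau=1$,
$$|\DA_{2n}(1432)|=|\DA_{2n}(3214)|=|\DA_{2n}(1234)|.$$
Next use (\ref{eq:DRA}) with $k=4$, $a\in\{2,3\}$ and empty $\tau$, as we may in even length. This gives
$$|\DRA_{2n}(2134)|=|\DRA_{2n}(3214)|=|\DRA_{2n}(4321)|.$$
By (\ref{eq:even}), it follows that $|\DA_{2n}(3421)|=|\DA_{2n}(2341)|=|\DA_{2n}(1234)|$. Together with (\ref{eq:ouch}), this settles the three even cases.

For odd length, (\ref{eq:odd}) and (\ref{eq:DRA}) with $a=2$, $k=3$ and $\tau=1$ give
$$|\DA_{2n+1}(1432)|=|\DRA_{2n+1}(3214)|=|\DRA_{2n+1}(2134)|=|\DA_{2n+1}(1243)|.$$
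A permutation $\pi\in\cS_{2n-1}$ lies in $\cE_n$ exactly when, for both $\pi$ and $\pi^{-1}$, the indices $2,4,\ldots,2n-4$ are peaks and $2n-3$ is not a descent. This depends only on $\st_{1,2}(\pi)$ and $\st_{1,2}(\pi^{-1})$. So Theorem \ref{main}(2) with $a=1$, $k=2$ and $\tau=12$ gives $|\cE_n(1234)|=|\cE_n(2134)|$. By Lemmas \ref{delete} and \ref{integral}, we conclude that $|\DA_{2n+1}(1243)|=|\cS_n(1234)|$. \qed

The same substitutions in (\ref{eq:RAI}) give
$$|\RAI_{2n}(2134)|=|\RAI_{2n}(3214)|=|\RAI_{2n}(4321)|$$
and $|\RAI_{2n+1}(3214)|=|\RAI_{2n+1}(2134)|$. In both cases the last number is the $n$-th Motzkin number, by \cite{BBCS}. These identities were conjectured in \cite{BBCS} and are already known (see \cite{YWZ} and \cite[Section 1]{ZY}). Theorem \ref{main} gives them a common proof.

\end{document}
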